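\documentclass{amsart}

\usepackage{amssymb, amscd, mathrsfs}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{exm}[nul]{Example}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{wrn}[nul]{Warning}

\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}{Corollary}[nul]
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Self}{Self}
\DeclareMathOperator{\THH}{THH}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
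\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Ct}{\widetilde{\mathscr{C}}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Mot}{\mathbf{Mot}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hrt}{\heartsuit}

\title{On the Theorem of the Heart for arbitrary invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inclusion of the heart of a bounded t-structure is shown to induce an equivalence on the realization of the $S_\bullet$-construction after \emph{any} functor of additive $\infty$-categories is applied levelwise. Barwick's Theorem of the Heart is the case of one particular functor. It is also shown that an arbitrary localizing invariant satisfies the Theorem of the Heart in all degrees $\geq m$ as soon as it satisfies the surjectivity half in degree $m$. Both results hold for a class of t-structures that contains all limits of bounded ones. Applications are given to topological Hochschild homology, negative $K$-theory, and $G$-theory.
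\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

We prove here (Th.~\ref{thm:absolute}) that, after geometric realization, no functor of additive $\infty$-categories can distinguish the $S_\bullet$-construction of a stable $\infty$-category with a bounded t-structure from that of its heart. We call this the \emph{Absolute Theorem of the Heart}. We also reduce the Theorem of the Heart for an arbitrary localizing invariant to one surjectivity statement in one degree (Th.~\ref{thm:localizing}).

These results have several predecessors. Following Neeman's work on triangulated categories \cite{Ne1}, Barwick \cite[Th.~6.1]{Ba} proved that the inclusion of the heart is an equivalence on connective $K$-theory. Antieau, Gepner, and Heller \cite{AGH} extended this to nonconnective $K$-theory $\KK$ for noetherian hearts. They conjectured the general case, which Ramzi, Sosnilo, and Winges \cite{RSW1} disproved. The strongest known results are due to Efimov \cite{Ef}: the map on $\KK_j$ is bijective for $j\geq-2$ and injective for $j=-3$, this range is sharp, and the map on homotopy $K$-theory $KH$ is an equivalence.

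All of these theorems concern $K$-theory and its close relatives. Other invariants can behave badly; ordinary $\THH$ violates the Theorem of the Heart in every degree (Wrn.~\ref{wrn:thh}). Blumberg and Mandell \cite[Ch.~4]{BM} did, however, prove a d\'evissage theorem for a connective variant of $\THH$ on certain categories of modules. That is the closest antecedent of our first result.

\begin{thm*}[Absolute Heart] Let $\C$ be a small stable $\infty$-category with a bounded t-structure. Let $\rho$ be any functor from small additive $\infty$-categories to an $\infty$-category that admits geometric realizations. Then the inclusion $\C^\hrt\subset\C$ induces an equivalence
\[
|\rho(S_\bullet\C^\hrt)|\simeq|\rho(S_\bullet\C)|.
\]
\end{thm*}

\noindent No additivity, continuity, or connectivity is required of $\rho$. Barwick's theorem is the case in which $\rho$ is the maximal subgroupoid. The second result treats invariants that are applied to $\C$ directly.

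\begin{thm*}[Heart for localizing invariants] Let $E$ be a localizing invariant, and let $m$ be an integer. Suppose that $E_m(\Db(\C^\hrt))\to E_m(\C)$ is surjective for every small stable $\infty$-category $\C$ with a bounded t-structure. Then
\[
E_j(\Db(\C^\hrt))\to E_j(\C)
\]
is bijective for every such $\C$ and every $j\geq m$.
\end{thm*}

\noindent In particular, every localizing invariant with connective values satisfies the Theorem of the Heart. For $K$-theory and $m=0$, the hypothesis says only that $K_0$ is generated by the objects of the heart, and we recover Barwick's theorem without using it.

The proofs go through $\infty$-categories of additive functors $\I\to\C$. These carry t-structures, but usually unbounded ones. We therefore replace boundedness by a weaker condition, \emph{summability}, which is inherited by functor categories. Both theorems hold in that generality. From $K_0$ of functor categories we deduce that, in the presence of bounded weight structures, the Theorem of the Heart holds for \emph{every} additive invariant (Th.~\ref{thm:weighted}). We then show that every bounded t-structure is a quotient of one to which this applies (Pr.~\ref{prp:cover}).

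Several ingredients come from earlier work. The swindle of \S\ref{sec:summable} adapts Barwick's observation that the truncated suspension functor is locally nilpotent. The method of reading off all additive invariants from $K_0$ of functor categories is Tabuada's \cite{Ta}. It is applied to finite-dimensional algebras in \cite{TV}; see also \cite{Ke,RS}. The quotient in \S\ref{sec:cover} is a form of Auslander's formula \cite{Au}, and such quotients underlie the counterexamples of \cite{Ne2,RSW1,Ef}. Degree shifting by exact sequences of $\infty$-categories is used in \cite{Ef} and in \cite[Cor.~A.15]{RSW2}.

One would like best to allow $\rho$ to be any functor of \emph{exact} $\infty$-categories. That statement is false. It fails already for the space of self-extensions, no matter how many $\Ext$ groups the heart computes correctly (Pr.~\ref{prp:sharp}). We also stress that we do not enlarge Efimov's range for $\KK$, which is optimal, and that we quote his results rather than reprove them.

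The last three sections record some consequences.
\begin{enumerate}
\item[---] The connective variant of $\THH$ satisfies the Theorem of the Heart as a cyclotomic spectrum, for all summable t-structures (Pr.~\ref{prp:thh}).
\item[---] Efimov's theorems extend to summable t-structures, and the conjecture of Antieau--Gepner--Heller holds in all degrees in the weighted case (Pr.~\ref{prp:negative}). There is an additive variant of $\KK$ that agrees with $\KK$ on all connective ring spectra and satisfies the Theorem of the Heart in all degrees (Th.~\ref{thm:flat}).
\item[---] The $G$-theory of a locally noetherian spectral Deligne--Mumford stack is insensitive to derived structure even when the t-structure on coherent sheaves is unbounded (Pr.~\ref{prp:stacks}).
\end{enumerate}

\section{Preliminaries}

Stable and additive $\infty$-categories are small unless the contrary is evident, and t-structures are graded homologically. We write $\iota$ for the maximal subgroupoid, $\map$ for mapping spectra, and $K$ for connective $K$-theory. We write $\Add$ for the $\infty$-category of additive $\infty$-categories and additive functors, and $\Fun^\oplus$ for $\infty$-categories of additive functors.

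\begin{rec}\label{rec:real} A t-structure on $\C$ restricts to the thick subcategories
\[
\C_{>-\infty}=\bigcup_n\C_{\geq-n}\qquad\text{and}\qquad\C^b=\bigcup_n\C_{[-n,n]}.
\]
For an abelian category $\A$, restriction identifies exact functors $\Db(\A)\to\C$ with exact functors $\A\to\C$ \cite[\S7.4]{BCKW}. Hence the inclusion of the heart extends uniquely to a t-exact \emph{realization functor}
\[
r_\C\colon\Db(\C^\hrt)\to\C.
\]

By a \emph{heart equivalence} we mean a t-exact functor that restricts to an equivalence of hearts. Realization functors are examples. By uniqueness, any heart equivalence $F\colon\B\to\C$ satisfies $F\circ r_\B\simeq r_\C\circ\Db(F^\hrt)$.
\end{rec}

\begin{rec}\label{rec:free} For $\I\in\Add$, give $\Mod(\I)=\Fun^\oplus(\I^\op,\Sp)$ the objectwise t-structure. Its heart is the category of additive functors from $h\I^\op$ to abelian groups. The Yoneda embedding lifts to a fully faithful functor $y\colon\I\to\Mod(\I)_{\geq0}$, with $\map(yX,M)\simeq M(X)$. If $\I$ is a full additive subcategory of a stable $\infty$-category, then $yX=\tau_{\geq0}\map(-,X)$.

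Let $\Fr(\I)\subset\Mod(\I)$ be the stable subcategory generated by the image of $y$. For every stable $\C$, restriction is an equivalence
\[
\Fun^\ex(\Fr(\I),\C)\simeq\Fun^\oplus(\I,\C);
\]
this follows from \cite[Lm.~3.2]{So}, applied to the Ind-completion of $\C$.

We call a stable $\infty$-category $\B$ \emph{weighted} if it is generated, as a stable subcategory, by a full additive subcategory $\PP$ in which all the spectra $\map(P,Q)$ are connective. Equivalently, $\B$ admits a bounded weight structure \cite{Bo}. The functor $\Fr(\PP)\to\B$ is then an equivalence, since it preserves mapping spectra between generators. Here are two examples: $\Perf(\Lambda)$ for a connective $E_1$ ring $\Lambda$, and $\Db(\A)$ for an abelian category $\A$ in which every object has a finite projective resolution.
\end{rec}

\begin{rec}\label{rec:S} Let $\E$ be an exact $\infty$-category \cite[Df.~3.1]{Ba}, for instance an abelian category or a stable $\infty$-category. Then $S_n\E$ is the additive $\infty$-category of diagrams $(X_{ij})_{0\leq i\leq j\leq n}$ in $\E$ for which $X_{ii}\simeq0$ and each $X_{ij}\to X_{ik}\to X_{jk}$ is an exact sequence. The $m$-fold iterate $S^{(m)}_\bullet\E$ is defined by imposing this condition in each of $m$ variables. For $m\geq1$, the space $|\iota S^{(m)}_\bullet\E|$ is $(m-1)$-connected, and its $m$-fold loop space is $K(\E)$ \cite{Wa,K1}.

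Barwick's theorem \cite[Th.~6.1]{Ba} states that $K(\C^\hrt)\to K(\C)$ is an equivalence for every bounded t-structure. On $K_0$ this is elementary: the inverse is $[X]\mapsto\sum_n(-1)^n[\pi_nX]$.
\end{rec}

\begin{rec}\label{rec:loc} An exact functor $L\colon\B\to\C$ is a \emph{Verdier projection} if it is the localization of $\B$ at the morphisms it inverts. Equivalently, $\B/\ker L\simeq\C$ \cite[Th.~I.3.3]{NS}.

A \emph{localizing invariant} is a functor $E$ from stable $\infty$-categories to spectra such that $E(0)\simeq0$ and $E(\ker L)\to E(\B)\to E(\C)$ is a fiber sequence for every Verdier projection $L$. We write $E_j=\pi_jE$. We require nothing about filtered colimits or idempotent completions. Thus $K$ is a localizing invariant \cite{Wa,HLS}, and so are $\KK$, $KH$, $\THH$, and $\mathrm{TC}$.

An \emph{additive invariant} is a functor $E$ from stable $\infty$-categories to an additive $\infty$-category such that $F\mapsto E(F)$ induces homomorphisms
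\[
K_0(\Fun^\ex(\B,\C))\to\pi_0\Map(E(\B),E(\C)).
\]
Every localizing invariant is additive, by the usual argument with the split Verdier projection $S_2\C\to\C$.
\end{rec}

\section{Summable t-structures}\label{sec:summable}

\begin{dfn} A t-structure on $\C$ is \emph{summable} if, for every object $X$, the family $(\tau_{\leq0}\Sigma^{2n}X)_{n\geq0}$ has a coproduct in $\C_{\leq0}$, and the family $(\tau_{\geq0}\Sigma^{-2n}X)_{n\geq0}$ has a product in $\C_{\geq0}$.
\end{dfn}

\begin{lem}\label{lem:permanence}
\begin{enumerate}
\item Bounded t-structures are summable. So is the componentwise t-structure on the limit of any small diagram of bounded t-structures and t-exact functors.
\item If $\C$ has a summable t-structure and $\I\in\Add$, then the objectwise t-structure on $\Fun^\oplus(\I,\C)$ is summable, with heart $\Fun^\oplus(\I,\C^\hrt)$.
\end{enumerate}
\begin{proof} For a bounded t-structure, each of the two families has only finitely many nonzero members. Its coproduct or product therefore exists and is preserved by t-exact functors. In a limit of such t-structures, the componentwise coproducts and products thus define objects of the limit. They have the required universal properties, because mapping spaces in a limit are limits of mapping spaces.

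For (2), note that truncation functors are additive, so the objectwise t-structure on $\Fun(\I,\C)$ restricts to $\Fun^\oplus(\I,\C)$. The coproducts and products may be formed objectwise. The resulting functors are additive, since finite direct sums commute with both operations.
\end{proof}
\end{lem}

\begin{prp}\label{prp:swindle} If $\C$ has a summable t-structure, then $E(\C^b)\to E(\C)$ is an equivalence for every localizing invariant $E$.
\begin{proof} Let $p\colon\C\to\mathscr{Q}=\C/\C_{>-\infty}$ be the projection, and define
\[
T\colon\C\to\C_{\leq0},\qquad T(X)=\coprod_{n\geq0}\tau_{\leq0}\Sigma^{2n}X.
\]
Each functor $\tau_{\leq0}\Sigma^{2n}\colon\C\to\C_{\leq0}$ preserves finite colimits, so $T$ does as well. A finite colimit in $\C_{\leq0}$ is the truncation of the colimit in $\C$, and $p$ inverts the maps $X\to\tau_{\leq0}X$. Hence the restriction of $p$ to $\C_{\leq0}$ preserves finite colimits, and $pT\colon\C\to\mathscr{Q}$ is exact.

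The functor $pT$ vanishes on $\C_{\geq1}$, and therefore on $\C_{>-\infty}$. So it descends to an exact endofunctor $\overline T$ of $\mathscr{Q}$. Splitting off the term $n=0$ gives
\[
\overline T\simeq\id\oplus\,\overline T\Sigma^2.
\]
In $K_0(\Fun^\ex(\mathscr{Q},\mathscr{Q}))$ we have $[\overline T\Sigma^2]=[\overline T]$, so $[\id]=0$. Thus every additive invariant vanishes on $\mathscr{Q}$, and $E(\C_{>-\infty})\simeq E(\C)$.

The connective part of $\C_{>-\infty}$ is $\C_{\geq0}$, so the products in the definition allow us to run the same argument in $(\C_{>-\infty})^\op$. It shows that the class of the identity of $\C_{>-\infty}/\C^b$ vanishes. Hence $E(\C^b)\simeq E(\C_{>-\infty})$.
\end{proof}
\end{prp}

\begin{cor}\label{cor:functors} Let $\C$ have a summable t-structure, and let $\I\in\Add$. Then
\[
K(\Fun^\oplus(\I,\C^\hrt))\to K(\Fun^\oplus(\I,\C))
\]
is an equivalence. Consequently, $K(\Fun^\oplus(\I,-))$ inverts all heart equivalences between summable t-structures.
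\begin{proof} Put $\D=\Fun^\oplus(\I,\C)$. By Lm.~\ref{lem:permanence}, the map is the composite $K(\D^\hrt)\to K(\D^b)\to K(\D)$, and the t-structure on $\D$ is summable. Apply Barwick's theorem to the first map and Pr.~\ref{prp:swindle} to the second.
\end{proof}
\end{cor}

\begin{wrn} Some hypothesis on the t-structure is needed. Let $\C$ consist of the bounded below complexes over a field whose homology is finite-dimensional in each degree. The functor $\bigoplus_{n\geq0}\Sigma^{2n}$ forces $K(\C)\simeq0$, whereas $K_0(\C^\hrt)=\mathbf{Z}$.
\end{wrn}

\section{Weighted $\infty$-categories}

In the next result, no compatibility between the weight structures and the t-structures is assumed, and $F$ need not respect weights.

\begin{thm}\label{thm:weighted} Let $F\colon\B\to\C$ be a heart equivalence between summable t-structures, and let $E$ be an additive invariant.
\begin{enumerate}
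\item If $\C$ is weighted, then $E(F)$ admits a section.
\item If both $\B$ and $\C$ are weighted, then $E(F)$ is an equivalence.
\end{enumerate}
\begin{proof} Let $\mathbf{H}$ be the category whose objects are stable $\infty$-categories and whose morphism groups are $\mathbf{H}(\D,\D')=K_0(\Fun^\ex(\D,\D'))$. Then $E$ defines a functor from $\mathbf{H}$ to the homotopy category of its target.

If $\D\simeq\Fr(\PP)$ is weighted, then $\mathbf{H}(\D,-)=K_0(\Fun^\oplus(\PP,-))$ by Rec.~\ref{rec:free}. By Cor.~\ref{cor:functors}, composition with $F$ is therefore a bijection
\[
\mathbf{H}(\D,\B)\to\mathbf{H}(\D,\C).
\]
Taking $\D=\C$, we find $s\in\mathbf{H}(\C,\B)$ with $Fs=\id$. This proves (1). If $\B$ is weighted too, take $\D=\B$. Since $F(sF)=F$, injectivity gives $sF=\id$.
\end{proof}
\end{thm}

\begin{exm}\label{exm:rings} Let $\Lambda$ be a left coherent connective $E_1$ ring with finitely many nonzero homotopy groups. Suppose that every finitely presented $\pi_0\Lambda$-module is perfect both over $\pi_0\Lambda$ and over $\Lambda$. Then the standard t-structures restrict to bounded t-structures on $\Perf(\pi_0\Lambda)$ and $\Perf(\Lambda)$, and restriction of scalars is a heart equivalence. So the transfer $E(\pi_0\Lambda)\to E(\Lambda)$ is an equivalence for every additive invariant $E$.
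\end{exm}

\section{Auslander covers}\label{sec:cover}

We now present an arbitrary bounded t-structure as a quotient of one to which Th.~\ref{thm:weighted} applies.

\begin{lem}\label{lem:verdier} Let $L\colon\B\to\C$ be a t-exact functor between bounded t-structures. If $\B_{\geq0}\to\C_{\geq0}$ has a fully faithful right adjoint, then $L$ is a Verdier projection.
\begin{proof} By shifting, each functor $\B_{\geq-n}\to\C_{\geq-n}$ has a fully faithful right adjoint. So it is the localization at the morphisms it inverts \cite[Pr.~5.2.7.12]{HTT}. For any $\infty$-category $\X$, we have $\Fun(\B,\X)\simeq\lim_n\Fun(\B_{\geq-n},\X)$, and likewise for $\C$. Hence $\Fun(\C,\X)\to\Fun(\B,\X)$ is fully faithful, and its image consists of the functors that invert every morphism inverted by $L$.
\end{proof}
\end{lem}

\begin{cnstr} Let $\C$ have a bounded t-structure, and regard $\PP=\C_{\geq0}$ as an additive $\infty$-category. The \emph{Auslander cover} of $\C$ is
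\[
\Ct=\Fr(\PP),
\]
together with the exact functor $L\colon\Ct\to\C$ that extends the inclusion of $\PP$. For $X\in\PP$, write $h_X=\pi_0(yX)$ for the functor on $h\PP$ represented by $X$. Let $\M\subset\Mod(\PP)^\hrt$ be the full subcategory of finitely presented functors, that is, of cokernels of maps $h_{X_1}\to h_{X_0}$.
\end{cnstr}

\begin{prp}\label{prp:cover}
\begin{enumerate}
\item The t-structure on $\Mod(\PP)$ restricts to a bounded t-structure on $\Ct$ with heart $\M$.
\item Both $\Ct$ and $\Db(\M)$ are weighted.
\item The functor $L$ is t-exact, and $y\colon\C_{\geq0}\to\Ct_{\geq0}$ is a fully faithful right adjoint to $L\colon\Ct_{\geq0}\to\C_{\geq0}$. In particular, $L$ is a Verdier projection.
\end{enumerate}
\begin{proof} The $\infty$-category $\PP$ has finite limits, computed by applying $\tau_{\geq0}$ to limits in $\C$. Its loop functor is $\Omega=\tau_{\geq0}\Sigma^{-1}$. Since the t-structure is bounded, each object is killed by a power of $\Omega$. Fibers in $\PP$ are weak kernels in $h\PP$, so $\M$ is closed under kernels, cokernels, and extensions in $\Mod(\PP)^\hrt$ \cite{Fr}.

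Let $M\in\M$ be presented by a morphism $X_1\to X_0$. For $i\geq1$, let $X_{i+1}$ be the fiber in $\PP$ of $X_i\to X_{i-1}$. Then $X_{i+3}\simeq\Omega X_i$, so $X_i\simeq0$ for large $i$. We obtain a finite resolution
\begin{equation}\label{eq:res}\tag{$\ast$}
\cdots\to h_{X_2}\to h_{X_1}\to h_{X_0}\to M\to0.
\end{equation}
The objects $h_X$ are projective in $\M$, so $\Db(\M)$ is weighted. Since $\Ct$ is weighted by construction, this proves (2).

For $X\in\PP$, the natural map $\Sigma y(\Omega X)\to yX$ identifies its source with $\tau_{\geq1}yX$. So we have a natural cofiber sequence
\begin{equation}\label{eq:cof}\tag{$\ast\ast$}
\Sigma y(\Omega X)\to yX\to h_X,
\end{equation}
and $\pi_i(yX)\cong h_{\Omega^iX}$ for $i\geq0$. Consider the objects of $\Mod(\PP)$ that have finitely many nonzero homotopy objects, all lying in $\M$. They form a stable subcategory that contains each $yX$, and hence contains $\Ct$. Conversely, $\Ct$ contains each $h_X$ by \eqref{eq:cof}, and it contains $\M$ by \eqref{eq:res}. So the two subcategories coincide, which proves (1). The same argument shows that $\Ct_{\geq0}$ is the closure of the objects $yX$ under cofibers and extensions.

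To see that $L$ is t-exact, it suffices to show that $L(\M)\subset\C^\hrt$. The functor $L$ carries the first map of \eqref{eq:cof} to $\tau_{\geq1}X\to X$. Thus $L(h_X)\simeq\pi_0X$, naturally in $X$. Given the resolution \eqref{eq:res}, put $M_i=\coker(h_{X_{i+1}}\to h_{X_i})$. We have short exact sequences
\[
0\to M_{i+1}\to h_{X_i}\to M_i\to0.
\]
We claim that $L(M_i)$ lies in $\C^\hrt$ and that $\pi_0X_i\to L(M_i)$ is the cokernel of $\pi_0X_{i+1}\to\pi_0X_i$. This is trivial for large $i$. Assume it for $i+1$. The sequence $\pi_0X_{i+2}\to\pi_0X_{i+1}\to\pi_0X_i$ is exact, because $X_{i+2}$ is the connective cover of the fiber in $\C$ of $X_{i+1}\to X_i$. So $L(M_{i+1})\to\pi_0X_i$ is a monomorphism in $\C^\hrt$, and its cofiber $L(M_i)$ is the asserted cokernel. The case $i=0$ gives $L(M)\in\C^\hrt$.

Finally, fix $X\in\PP$. For $M\in\Ct$, let $c(M)$ be the cofiber of
\[
\map(M,yX)\to\map(LM,LyX)\simeq\map(LM,X).
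\]
When $M=yY$, this map is the connective cover of $\map(Y,X)$, so $c(M)\in\Sp_{\leq-1}$. The class of $M$ with $c(M)\in\Sp_{\leq-1}$ is closed under cofibers and extensions, so it contains $\Ct_{\geq0}$. For connective $M$, the displayed map is therefore an equivalence on underlying spaces. This is the adjunction in (3), and its counit $LyX\to X$ is an equivalence. The last assertion follows from Lm.~\ref{lem:verdier}.
\end{proof}
\end{prp}

Pulling back the cover converts the whole failure of the Theorem of the Heart for one functor into a failure of surjectivity for another.

\begin{prp}\label{prp:defect} Let $F\colon\B\to\C$ be a heart equivalence between bounded t-structures. Form the pullback
\[
\begin{CD}
\D@>q>>\Ct\\
@VpVV@VVLV\\
\B@>F>>\C.
\end{CD}
\]
Then $\D$ has a bounded t-structure, and $q$ is a heart equivalence. For every localizing invariant $E$ and every integer $m$, there are isomorphisms
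\[
\pi_m\fib E(F)\cong\ker E_m(q)\cong\coker E_m(r_\D).
\]
\begin{proof} Give $\D$ the componentwise t-structure. It is bounded, and its heart is $\B^\hrt\times_{\C^\hrt}\M\simeq\M$. So $q$ is a heart equivalence.

For $(B',M)\in\D_{\geq0}$ and $B\in\B_{\geq0}$, we have
\[
\Map_\D((B',M),(B,yFB))\simeq\Map(B',B)\times_{\Map(LM,FB)}\Map(M,yFB).
\]
By Pr.~\ref{prp:cover}(3), the right-hand side is $\Map(B',B)$. Thus $B\mapsto(B,yFB)$ is a fully faithful right adjoint to $p\colon\D_{\geq0}\to\B_{\geq0}$, and $p$ is a Verdier projection by Lm.~\ref{lem:verdier}. The functor $q$ identifies $\ker p$ with $\ker L$. Hence $E$ carries the square to a pullback, and $\fib E(q)\simeq\fib E(F)$.

The composite $q\circ r_\D\colon\Db(\D^\hrt)\to\Ct$ is a heart equivalence. Its source and target are weighted, by Pr.~\ref{prp:cover}(2). So $E(q)\circ E(r_\D)$ is an equivalence by Th.~\ref{thm:weighted}, and
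\[
E(\D)\simeq E(\Db(\D^\hrt))\oplus\fib E(q).
\]
Here $E(r_\D)$ is the inclusion of the first summand. Both isomorphisms follow.
\end{proof}
\end{prp}

\section{Theorems of the heart}

\begin{thm}[Absolute Heart]\label{thm:absolute} Let $\C$ be a stable $\infty$-category with a summable t-structure, for instance a bounded one. Let $\X$ be an $\infty$-category that admits geometric realizations, and let $\rho\colon\Add\to\X$ be any functor. Then for every $m\geq1$, the inclusion of the heart induces an equivalence
\[
|\rho(S^{(m)}_\bullet\C^\hrt)|\to|\rho(S^{(m)}_\bullet\C)|.
\]
\begin{proof} Choose a small full subcategory $\mathbf{U}\subset\Add$ that contains every term of both multisimplicial objects. Let $j$ be the Yoneda embedding of $\mathbf{U}$ into presheaves of spaces. For $\E$ equal to $\C^\hrt$ or $\C$, put
\[
\Phi(\E)=|j(S^{(m)}_\bullet\E)|.
\]
A functor from $\I\in\mathbf{U}$ to an $\infty$-category of diagrams in $\E$ is additive just when each of its entries is. Exact sequences in $\Fun^\oplus(\I,\E)$ are detected objectwise. Hence there is an equivalence of multisimplicial spaces
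\[
\Map_{\Add}(\I,S^{(m)}_\bullet\E)\simeq\iota S^{(m)}_\bullet\Fun^\oplus(\I,\E),
\]
compatible with the inclusion of the heart. Colimits of presheaves are formed objectwise, so $\Phi(\E)(\I)$ is the $(m-1)$-connected $m$-fold delooping of $K(\Fun^\oplus(\I,\E))$. By Cor.~\ref{cor:functors}, the map $\Phi(\C^\hrt)\to\Phi(\C)$ is an equivalence of presheaves.

Now let $Z\in\X$, and let $G$ be the presheaf $\Map_\X(\rho(-),Z)$ on $\mathbf{U}$. The Yoneda lemma gives
\[
\Map_\X(|\rho(S^{(m)}_\bullet\E)|,Z)\simeq\lim G(S^{(m)}_\bullet\E)\simeq\Map(\Phi(\E),G).
\]
So the map in the statement becomes an equivalence after applying $\Map_\X(-,Z)$, for every $Z$.
\end{proof}
\end{thm}

The additivization of a theory $\phi$ in the sense of \cite{K1} is given by the formula $D\phi=\colim_m\Omega^m|\phi S^{(m)}_\bullet|$; see \cite[\S5]{Ba}. We therefore have the following.

\begin{cor} Let $\phi$ be a theory whose restriction to exact $\infty$-categories factors through $\Add$. Then $D\phi(\C^\hrt)\simeq D\phi(\C)$ for every summable t-structure.
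\end{cor}

\begin{thm}[Heart for localizing invariants]\label{thm:localizing} For a localizing invariant $E$ and an integer $m$, the following are equivalent.
\begin{enumerate}
\item The map $E_m(r_\C)$ is surjective for every $\C$ with a bounded t-structure.
\item The map $E_j(F)$ is bijective for every $j\geq m$ and every heart equivalence $F$ between summable t-structures.
\end{enumerate}
\begin{proof} Clearly (2) implies (1). Assume (1). By Pr.~\ref{prp:swindle}, it is enough to treat heart equivalences $F\colon\B\to\C$ between bounded t-structures.

The map $E_m(F)$ is surjective, because $r_\C$ factors through $F$ (Rec.~\ref{rec:real}). Applying (1) to the $\infty$-category $\D$ of Pr.~\ref{prp:defect}, we find that $\pi_m\fib E(F)=0$. The exact sequence
\[
E_{m+1}(\B)\to E_{m+1}(\C)\to\pi_m\fib E(F)\to E_m(\B)\to E_m(\C)
\]
now shows that $E_m(F)$ is injective and that $E_{m+1}(F)$ is surjective. This holds for all $F$, and in particular for all realization functors. So (1) holds for $m+1$, and we conclude by induction.
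\end{proof}
\end{thm}

\begin{cor} If $E_m$ vanishes on all stable $\infty$-categories with a bounded t-structure, then $E_j$ inverts heart equivalences between summable t-structures for all $j\geq m$. In particular, a localizing invariant with values in connective spectra carries all such functors to equivalences.
\end{cor}

\begin{rmk} The proof of Th.~\ref{thm:localizing} uses Cor.~\ref{cor:functors} only on $K_0$, where Barwick's theorem is elementary. Together with the Gillet--Waldhausen theorem \cite[Th.~1.11.7]{TT}, the case $E=K$ and $m=0$ is therefore an independent proof of his theorem. The case $E=\KK$ and $m=-2$ shows that the conclusion cannot be extended to $j=m-1$, by \cite[Cor.~0.4 and Th.~7.1]{Ef}.
\end{rmk}

It remains to see that $\rho$ cannot be allowed to depend on the exact structure. We use the following family of examples.

\begin{exm}\label{exm:free} Let $k$ be a field and $n\geq2$. Let $A$ be the free associative $k$-algebra on a class $x$ of degree $-n$, so that $\pi_*A=k[x]$. Let $\C_n$ be the stable $\infty$-category of $A$-modules generated by $A$.

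The finite direct sums of copies of $A$ form a semisimple abelian category without negative $\Ext$ groups. It is closed under extensions, since $\pi_{-1}A=0$. So it is the heart of a bounded t-structure on $\C_n$ \cite[1.3.13--14]{BBD}. The realization functor $\Perf(k)\to\C_n$ is bijective on $\Ext^i$ between objects of the heart for all $i<n$.
\end{exm}

For an exact $\infty$-category $\E$, let $\Self(\E)=S_2\E\times_{\E\times\E}\E$ be the $\infty$-category of exact sequences $X\rightarrowtail Y\twoheadrightarrow X$, with the objectwise exact structure. Put $\sigma(\E)=\iota\Self(\E)$. The functor $\sigma$ preserves the terminal object and filtered colimits, and
\[
\pi_1|\sigma(S_\bullet\E)|\cong K_0(\Self(\E)).
\]

\begin{prp}\label{prp:sharp} For every $n\geq2$, the map $K_0(\Self(\C_n^\hrt))\to K_0(\Self(\C_n))$ fails to be surjective.
\begin{proof} Passing to boundary maps identifies $\Self(\C_n)$ with the $\infty$-category of pairs $(X,f\colon X\to\Sigma X)$. The formula
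\[
W(X,f)=\colim(X\to\Sigma X\to\Sigma^2X\to\cdots)
\]
defines an exact functor to complexes of $k$-vector spaces, and $f$ induces a natural equivalence $W\simeq\Sigma W$. Write $H_i$ for the homology of the underlying complex. For each $X\in\C_n$, the dimension of $H_iX$ is bounded independently of $i$, since this holds for $A$ and persists under shifts and cofibers. So $H_0W(X,f)$ is finite-dimensional. Let $\chi(X,f)\in\mathbf{Z}/2$ be its dimension modulo $2$.

We check that $\chi$ is additive. Let $W'\to W\to W''$ be the image of a cofiber sequence of pairs. Let $a$ and $b$ be the ranks of the two maps on $H_0$, and let $c_i=\dim\ker(H_iW'\to H_iW)$. The long exact sequence gives
\[
\dim H_0W'=c_0+a,\qquad\dim H_0W=a+b,\qquad\dim H_0W''=b+c_{-1}.
\]
By periodicity $c_0=c_{-1}$, so the sum of the three dimensions is even. Thus $\chi$ is a homomorphism on $K_0(\Self(\C_n))$.

If $X$ lies in the heart, then $f$ is null, and $\chi(X,f)=0$. On the other hand, take $X=\bigoplus_{i=0}^{n-1}\Sigma^iA$. Let $f$ be given by the identities $\Sigma^iA\to\Sigma(\Sigma^{i-1}A)$ for $i\geq1$ and by $x\colon A\to\Sigma(\Sigma^{n-1}A)$. For every $i\leq0$, the group $H_iX$ is one-dimensional, and $f$ maps it isomorphically to $H_{i-1}X$. Hence $\chi(X,f)=1$.
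\end{proof}
\end{prp}

\section{Application: Topological Hochschild homology}

An additive $\infty$-category $\I$ is enriched in connective spectra, and the topological Hochschild homology of this enrichment is $\THH(\Fr(\I))$. For an exact $\infty$-category $\E$, form the cyclotomic spectrum
\[
\THH^{\mathrm{cn}}(\E)=\Sigma^{-1}|\THH(\Fr(S_\bullet\E))|.
\]
This is the $\infty$-categorical form of the construction of Dundas and McCarthy \cite{DM} for exact categories, and of the connective theory of Blumberg and Mandell \cite{BM}. Applying Th.~\ref{thm:absolute} to $\rho=\THH\circ\Fr$, we obtain the following.

\begin{prp}\label{prp:thh} For every summable t-structure, the map
\[
\THH^{\mathrm{cn}}(\C^\hrt)\to\THH^{\mathrm{cn}}(\C)
\]
is an equivalence of cyclotomic spectra. In particular, it induces an equivalence on $\mathrm{TC}$.
\end{prp}

For coherent modules over a connective $E_1$ ring, this is a d\'evissage theorem of the kind proved in \cite{BM}. Here no ring and no noetherian hypothesis is needed.

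\begin{wrn}\label{wrn:thh} The corresponding statement for ordinary $\THH$ is false. Take $k=\mathbf{F}_p$ in Ex.~\ref{exm:free}. The algebra $A$ is graded by powers of $x$. The weight zero summand of $\THH(A)$ is $\THH(k)$, and the weight one summand is $\Sigma^{-n}\THH(k)\otimes S^1_+$. By B\"okstedt periodicity, the latter has nonzero homotopy in every degree $j\geq-n$. So $\THH_j(r_{\C_n})$ is not surjective for any $j\geq-n$.

Applying Pr.~\ref{prp:defect} to $F=r_{\C_n}$, we see also that neither hypothesis in Th.~\ref{thm:weighted}(2) can be dropped. The functor $r_\D$ has a weighted source, the functor $q$ has a weighted target, and $\THH$ inverts neither.
\end{wrn}

\section{Application: Negative $K$-theory}

For an abelian category $\A$, write $\KK(\A)=\KK(\Db(\A))$, and similarly for $KH$.

\begin{prp}\label{prp:negative} Let $\C$ have a summable t-structure.
\begin{enumerate}
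\item The map $KH(\C^\hrt)\to KH(\C)$ is an equivalence. The map $\KK_j(\C^\hrt)\to\KK_j(\C)$ is bijective for $j\geq-2$ and injective for $j=-3$.
\item If $\C$ is weighted, then $\KK_j(\C^\hrt)\to\KK_j(\C)$ is surjective for all $j$ and bijective for $j\geq-3$.
\item If, in addition, every object of $\C^\hrt$ has a finite projective resolution, then $\KK(\C^\hrt)\to\KK(\C)$ is an equivalence.
\end{enumerate}
\begin{proof} For bounded t-structures, (1) is \cite[Th.~0.1 and Cor.~0.4]{Ef}. The general case follows from Pr.~\ref{prp:swindle}. For (2) and (3), combine (1) with Th.~\ref{thm:weighted}.
\end{proof}
\end{prp}

We next show that $\KK$, and any invariant like it, can be corrected so as to satisfy the Theorem of the Heart in all degrees without changing its values on connective rings. Call an invariant \emph{finitary} if it preserves filtered colimits and inverts idempotent completions.

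\begin{rec} Blumberg, Gepner, and Tabuada construct a finitary additive invariant $U$ with values in a presentable stable $\infty$-category $\Mot$ \cite[Th.~6.10 and 7.13]{BGT}; see also \cite[\S5]{HSS}. Every finitary localizing invariant has the form $\overline E\circ U$ for a functor $\overline E\colon\Mot\to\Sp$ that preserves colimits. If $\B$ is compact among idempotent complete stable $\infty$-categories, then $U(\B)$ is compact, and
\[
\map(U(\B),U(\C))\simeq K(\Fun^\ex(\B,\C))
\]
naturally in the idempotent complete stable $\infty$-category $\C$. A stable $\infty$-category with a bounded t-structure is idempotent complete \cite[\S2]{AGH}.
\end{rec}

For $\C$ with a bounded t-structure, put $N\C=\ker(L\colon\Ct\to\C)$. Since $L$ is t-exact, $N\C$ again has a bounded t-structure, and we may iterate the construction. A localizing invariant $E$ provides boundary maps $E(N^n\C)\to\Sigma E(N^{n+1}\C)$.

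\begin{thm}\label{thm:flat} Let $E$ be a finitary localizing invariant. There are a finitary additive invariant $E^\flat$ and a natural map $E^\flat\to E$ with the following properties.
\begin{enumerate}
\item The map is an equivalence on weighted $\infty$-categories, and in particular on $\Perf(\Lambda)$ for every connective $E_1$ ring $\Lambda$.
\item The invariant $E^\flat$ inverts all heart equivalences between bounded t-structures.
\item For $\C$ with a bounded t-structure, there is a fiber sequence
\[
E^\flat(\C)\to E(\C)\to\colim_n\Sigma^nE(N^n\C).
\]
\end{enumerate}
\begin{proof} Let $\I$ be a compact object of $\Add$. The forgetful functor from idempotent complete stable $\infty$-categories to $\Add$ preserves filtered colimits, so the idempotent completion of $\Fr(\I)$ is compact. Hence $U(\Fr(\I))$ is compact, and for $\C$ with a bounded t-structure,
\begin{equation}\label{eq:corep}\tag{$\dagger$}
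\map(U(\Fr(\I)),U(\C))\simeq K(\Fun^\oplus(\I,\C)).
\end{equation}
Let $\Mot^w\subset\Mot$ be the localizing subcategory generated by these objects $U(\Fr(\I))$. They detect equivalences in $\Mot^w$. Since they are compact, the right adjoint $\Gamma\colon\Mot\to\Mot^w$ to the inclusion preserves colimits. Put $E^\flat=\overline E\,\Gamma\,U$, and let $E^\flat\to E$ be induced by the counit.

The $\infty$-category $\Add$ is compactly generated, and $\Fr$ preserves colimits. So $U(\Fr(\PP))\in\Mot^w$ for every $\PP\in\Add$, which proves (1). By \eqref{eq:corep} and Cor.~\ref{cor:functors}, the functor $\Gamma U$ inverts heart equivalences between bounded t-structures, which proves (2).

For (3), let $\I$ again be compact. Every additive functor $\I\to\C$ factors through some $\C_{[-n,n]}$, so the t-structure on $\Fun^\oplus(\I,\C)$ is bounded. The same holds for $\Ct$. The adjunction of Pr.~\ref{prp:cover}(3) passes to functor categories. By Lm.~\ref{lem:verdier}, the functor $\Fun^\oplus(\I,\Ct)\to\Fun^\oplus(\I,\C)$ is thus a Verdier projection, with kernel $\Fun^\oplus(\I,N\C)$. By \eqref{eq:corep}, the sequence
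\[
\Gamma U(N\C)\to\Gamma U(\Ct)\to\Gamma U(\C)
\]
is a fiber sequence. Moreover, $\colim_n\Sigma^n\Gamma U(N^n\C)\simeq0$, because the spectrum of maps from any of the compact generators to the $n$-th term is $n$-connective. Hence $\colim_n\Sigma^nE^\flat(N^n\C)\simeq0$.

Let $G$ be the cofiber of $E^\flat\to E$. It carries $N\C\to\Ct\to\C$ to a fiber sequence, and it vanishes on $\Ct$ by (1). So its boundary maps are equivalences, and
\[
G(\C)\simeq\colim_n\Sigma^nG(N^n\C)\simeq\colim_n\Sigma^nE(N^n\C).\qedhere
\]
\end{proof}
\end{thm}

Thus the failure of the Theorem of the Heart for $E$ comes entirely from the groups $\colim_nE_{j-n}(N^n\C)$, which involve only arbitrarily negative homotopy groups of $E$. We do not assert that $E^\flat$ is localizing.

\section{Application: $G$-theory without quasicompactness}

Let $\X$ be a locally noetherian spectral Deligne--Mumford stack. As in \cite[\S9]{Ba}, let $\Coh(\X)$ consist of the almost perfect, locally truncated quasicoherent sheaves. Its heart is the abelian category of coherent sheaves on the underlying ordinary stack $\X_0$. Its t-structure need not be bounded, as an infinite disjoint union of points shows. The comparison stated in \emph{loc.\ cit.}\ nevertheless holds in full generality.

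\begin{prp}\label{prp:stacks} The t-structure on $\Coh(\X)$ is summable. Hence the inclusion of the abelian category of coherent sheaves on $\X_0$ into $\Coh(\X)$ induces equivalences on $K$, on $KH$, and on $\THH^{\mathrm{cn}}$.
\begin{proof} By descent, $\Coh(\X)$ is the limit of the $\infty$-categories $\Coh(V)$, where $V$ runs over the affines that are \'etale over $\X$. Each of these has a bounded t-structure, and the transition functors are t-exact. Apply Lm.~\ref{lem:permanence}, and then Th.~\ref{thm:absolute}, Pr.~\ref{prp:negative}, and Pr.~\ref{prp:thh}.
\end{proof}
\end{prp}

\end{document}
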